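# A short proof that connected nested automorphism groups are closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perepechko proved that a connected nested subgroup of the automorphism group of an affine variety is closed. We give a short proof using only textbook facts about linear algebraic groups. The key observation is that a nonzero increasing union of nilpotent Lie algebras of vector fields has nonzero centre, because a Lie bracket involves only first derivatives. The same method, combined with the classical proof of Engel's theorem, gives Perepechko's characterization of closed unipotent subgroups and his triangular form for them.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, $X$ an irreducible affine variety over $k$, and $A=\mathcal O(X)$. We identify $\operatorname{Aut}(X)$ with $\operatorname{Aut}_k(A)$.

Fix finitely many generators of $A$. Let $\operatorname{Aut}(X)_{\le d}$ be the variety of automorphisms $g$ such that $g$ and $g^{-1}$ send each generator to a polynomial of degree at most $d$ in the generators. A subset of $\operatorname{Aut}(X)$ is *closed* if it meets each $\operatorname{Aut}(X)_{\le d}$ in a closed set. An *algebraic subgroup* is a closed subgroup contained in some $\operatorname{Aut}(X)_{\le d}$. Equivalently, it is the image of an algebraic group acting regularly on $X$ [FK].

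A subgroup $G$ is *nested* if it is the union of a chain $G_1\subset G_2\subset\cdots$ of algebraic subgroups. As in [P, §3.4], it is *connected nested* if the $G_i$ can be chosen connected. This is the same as connectedness of the ind-group $\bigcup G_i$, in which $\bigcup G_i^\circ$ is open and closed.

The main theorem answers a question of Kraft and Zaidenberg [KZ, Question 4].

**Theorem A** ([P, Theorem 1.2]). *Let $G=\bigcup G_i$ be an increasing union of connected algebraic subgroups of $\operatorname{Aut}(X)$. For every $d$ there is an $i$ such that*
$$G\cap \operatorname{Aut}(X)_{\le d}=G_i\cap \operatorname{Aut}(X)_{\le d}.$$
*In particular, $G$ is closed.*

We also prove the two other principal results of [P]. An automorphism is *unipotent* if it is the identity or lies in a $\mathbb G_a$-subgroup. A subgroup is *unipotent* if all its elements are.

**Theorem B** ([P, Theorem 1.3]). *Let $k$ be uncountable and let $U\subset\operatorname{Aut}(X)$ be a unipotent subgroup. The following are equivalent: (i) $U$ is generated by its $\mathbb G_a$-subgroups; (ii) $U$ is nested; (iii) $U$ is closed.*

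Suppose that a localization $A_h$, with $h\ne0$, is a polynomial ring $R[x_1,\dots,x_r]$ over a subalgebra $R$. Then $h^{\pm1}\in R$, and $R$ is finitely generated because it is a quotient of $A_h$. The associated *triangular group* $J$ consists of the automorphisms of $A$ that extend to $R$-automorphisms of $A_h$ sending each $x_j$ into $x_j+R[x_1,\dots,x_{j-1}]$. The *width* of a subgroup is the dimension of its general orbit.

**Theorem C** ([P, Propositions 5.2 and 5.5]). *(a) A nested unipotent group $U$ of width $r$ lies in a triangular group in $r$ variables, with $h\in A^U$ and $R=(A^U)_h$. (b) Every triangular group in $r$ variables is maximal among nested unipotent groups of width $r$.*

### Previous proofs

I know of two proofs of Theorem A.

Perepechko [P] applies Skutin's triangularization theorem [S] over the field of invariants. He spreads it out to an open set $X_h$ using a finite generation theorem, and compares the ind-structures of $\operatorname{End}(X)$ and $\operatorname{End}(X_h)$. He concludes with the Levi decomposition of nested groups from [KPZ]. His proof of Theorem B uses several further results of [S], together with Theorems B and C of [KZ].

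Cantat, Kraft, Regeta and van Santen [CKRS, Theorem E] gave a second proof in 2026, allowing reducible $X$. They deduce it from their theorem that a solvable group generated by an irreducible family containing the identity is algebraic. That theorem rests on Popov's version of Rosenlicht's theorem, a version of the Lie–Kolchin theorem, and an induction on dimension and derived length.

Related finiteness theorems for Lie algebras of derivations appear in [BPZ], [CDR] and [B].

### What is new

The theorems are Perepechko's, and the contribution here is their proofs. Section 2 is the whole proof of Theorem A. It finds one central derivation by linear algebra, and then uses induction on its kernel. It needs no triangular coordinates, solvability theorem, quotient of $X$, ind-structure on a localization, or Levi decomposition. Sections 3 and 4 are needed only for Theorems B and C. None of the research results described above is assumed.

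Several ideas are borrowed. Rank over the function field is used as a substitute for dimension in [MP] and [PSS]. Lemma 3 adapts an argument for finite sets of derivations [P, Lemma 3.6]. The reduction to unipotent groups is a lighter version of the one in [KPZ] and [P]. The use of uncountability in Section 3 follows [P, Lemma 4.4].

### Standard facts

We write LND for "locally nilpotent $k$-derivation". We use the following facts; see [E], [H] and [FK, §11].

**(F1)** An automorphism $g$ is unipotent if and only if $g-1$ is locally nilpotent on $A$, if and only if $g=e^D$ for an LND $D$. In that case $D=\log g=\sum_{p\ge1}(-1)^{p-1}(g-1)^p/p$. The $\mathbb G_a$-subgroups are the groups $e^{kD}$ with $D\ne0$ an LND.

**(F2)** An algebraic subgroup $H\subset \operatorname{Aut}(X)$ is linear. It consists of unipotent automorphisms if and only if it is unipotent as an algebraic group. In that case $H$ is connected, $\operatorname{Lie}H$ is a nilpotent Lie algebra of LNDs of $A$, and $H=e^{\operatorname{Lie}H}$.

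**(F3)** A maximal torus of a connected linear algebraic group $H$ maps onto a maximal torus of the reductive group $H/R_u(H)$. Connected reductive groups of bounded rank have bounded dimension.

## 2. Proof of Theorem A

In Lemmas 1–3, $B$ is a $k$-domain of finite transcendence degree $n$, not necessarily finitely generated, and $L$ is a Lie algebra of LNDs of $B$ satisfying:

**(N)** $L$ is the union of a chain $L_1\subset L_2\subset\cdots$ of nilpotent subalgebras.

**Lemma 1.** *If $L\neq0$, then $L$ has nonzero centre.*

*Proof.* Let $K=\operatorname{Frac}B$, and let $\partial_1,\dots,\partial_n$ be the partial derivatives with respect to a transcendence basis. Then $L\subset\operatorname{Der}_kK=\bigoplus_a K\partial_a$. The $k$-linear operators on $\operatorname{Der}_kK$ form a $K$-vector space, with $K$ multiplying their values. For $D=\sum f_a\partial_a$ and $Z=\sum z_a\partial_a$,
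$$[D,Z]=\sum_{a,b}\bigl(f_b\,\partial_b(z_a)-\partial_b(f_a)\,z_b\bigr)\partial_a .$$
Thus $\operatorname{ad}D$ is a $K$-linear combination of $n+n^2$ fixed operators, with coefficients $f_b$ and $\partial_b(f_a)$. Hence
$$\dim_K (K\cdot\operatorname{ad}L)\le n+n^2. \tag{1}$$
Choose $i$ with $L_i\ne0$ and $K\cdot\operatorname{ad}L_i=K\cdot\operatorname{ad}L$. Since $L_i$ is nilpotent, it has a central element $Z\neq0$. This element is killed by $\operatorname{ad}L_i$, hence by its $K$-span, hence by $\operatorname{ad}L$. ∎

We give $\mathbb N^r$ the lexicographic order, which is a well-order.

**Lemma 2.** *There are $r\ge0$ and a function $\delta\colon B\setminus\{0\}\to\mathbb N^r$ with the following property. If $T=D$ or $T=e^D-1$ with $D\in L$, and $Tf\ne0$, then $\delta(Tf)<\delta(f)$.*

*Proof.* We use induction on $n$. If $L=0$, take $r=0$. Otherwise let $Z\ne0$ be central in $L$. The subalgebra $C=\ker Z$ is $L$-stable. It has transcendence degree less than $n$, since a derivation that kills a transcendence basis is zero. The image of $L$ in $\operatorname{Der}_kC$ satisfies our hypotheses, so induction gives a function $\delta_C$. For $f\neq0$, let $m$ be the largest integer with $Z^mf\ne0$, and put
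$$\delta(f)=\bigl(m,\ \delta_C(Z^mf)\bigr). \tag{2}$$
Since $T$ commutes with $Z$, we have $Z^m(Tf)=T(Z^mf)\in C$. If this element is zero, the first entry of $\delta(Tf)$ is less than $m$. Otherwise
$$\delta(Tf)=\bigl(m,\delta_C(TZ^mf)\bigr)<\bigl(m,\delta_C(Z^mf)\bigr)=\delta(f).\qquad∎$$

For example, for $L=k\partial_x+k[x]\partial_y$ acting on $k[x,y]$, this construction gives $\delta(x^ay^b)=(b,a)$.

Call a set $S$ of linear operators on $B$ *bounded* if $Sf$ spans a finite-dimensional $k$-space for every $f\in B$. Each $\operatorname{Aut}(X)_{\le d}$ is a bounded set of operators on $A$.

**Lemma 3.** *If $S\subset e^L$ is bounded, then every $f\in B$ lies in a finite-dimensional $S$-stable subspace.*

*Proof.* We may assume $f\ne0$ and use induction on $\delta(f)$. The elements $sf-f$, for $s\in S$, span a finite-dimensional space. Choose a basis $f_1,\dots,f_p$ from among them. By Lemma 2, $\delta(f_j)<\delta(f)$, so each $f_j$ lies in a finite-dimensional $S$-stable subspace $V_j$. Then $kf+V_1+\dots+V_p$ is $S$-stable. ∎

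**Proof of Theorem A when all $G_i$ are unipotent.** By (F2), $L=\bigcup\operatorname{Lie}G_i$ is a Lie algebra of LNDs satisfying (N), and $G=e^L$. Put $S=G\cap\operatorname{Aut}(X)_{\le d}$. By Lemma 3, the generators of $A$ lie in a finite-dimensional $S$-stable subspace $V$.

A derivation is determined by its values on the generators. So the space $\{D\in L: DV\subset V\}$ embeds in $\operatorname{End}_kV$. Being finite-dimensional, it lies in some $\operatorname{Lie}G_i$. By the series in (F1), it contains $\log s$ for every $s\in S$. Hence $S\subset G_i$. ∎

**Proof of Theorem A in general.** A torus acting faithfully on $X$ has dimension at most $\dim X$. Indeed, its weights on $A$ generate its character group, and eigenfunctions with linearly independent weights are algebraically independent. Put $U_i=R_u(G_i)$. By (F3), the numbers $\dim G_i/U_i$ are bounded.

For $i\le j$, the group $G_i\cap U_j$ is a normal unipotent subgroup of $G_i$, so it lies in $U_i$. Therefore
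$$\dim G_i/U_i\ \le\ \dim G_i/(G_i\cap U_j)\ \le\ \dim G_j/U_j .$$
After discarding finitely many $G_i$, we may assume that equality holds throughout, for all $i\le j$. Since $U_i$ and $G_j$ are connected, the first equality gives $U_i\subset U_j$ and the second gives $G_j=G_iU_j$. So $G=G_1U$, where $U=\bigcup U_j$ is covered by the unipotent case.

Choose $c$ with $G_1\subset\operatorname{Aut}(X)_{\le c}$, and then $i$ with $U\cap\operatorname{Aut}(X)_{\le cd}\subset U_i$. Write $g\in G\cap\operatorname{Aut}(X)_{\le d}$ as $g_1u$ with $g_1\in G_1$ and $u\in U$. Then $u=g_1^{-1}g\in\operatorname{Aut}(X)_{\le cd}$. So $u\in U_i$ and $g\in G_i$. ∎

**Remark.** The proof extends to a reducible affine variety with components $X_1,\dots,X_m$, since connected groups preserve each component. Lemma 3 holds for each $\mathcal O(X_j)$, hence for the stable subspace $A\subset\prod\mathcal O(X_j)$. A torus acting faithfully has dimension at most $\sum\dim X_j$. Nothing else changes.

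## 3. Proof of Theorem B

We first remove hypothesis (N) by running the classical proof of Engel's theorem, with rank over $K$ in place of dimension.

Let $K\supset k$ be a field and $M$ a $K$-vector space. Call $T\in\operatorname{End}_kM$ *first-order* if, for every $a\in K$, the commutator $[T,a]$ is multiplication by an element of $K$. First-order operators form a $K$-vector space and satisfy
$$[aT,bP]=ab[T,P]+a[T,b]P-b[P,a]T\qquad(a,b\in K). \tag{3}$$
So if $\mathfrak g$ is a $k$-Lie algebra of first-order operators, then so is its $K$-span $K\mathfrak g$. We call $\dim_KK\mathfrak g$ the *rank* of $\mathfrak g$.

**Lemma 4.** *Let $\mathfrak g$ be a Lie algebra of first-order operators on $M$, of finite rank, and let $W\subset M$ be a nonzero $\mathfrak g$-stable $k$-subspace. Suppose that every $T\in\mathfrak g$ is locally nilpotent on $W$, and that $\operatorname{ad}T$ is locally nilpotent on $\mathfrak g$. Then $\mathfrak g$ kills a nonzero vector of $W$.*

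*Proof.* We use induction on the rank $\rho$ of $\mathfrak g$, for all $M$ and $W$ at once. The case $\rho=0$ is trivial. Among the subalgebras of rank less than $\rho$, choose $\mathfrak h$ of largest rank. Replacing it by $\mathfrak g\cap K\mathfrak h$, we may assume $\mathfrak h=\mathfrak g\cap K\mathfrak h$.

The Lie algebra $K\mathfrak h$ acts by commutators on the $K$-space $M'=K\mathfrak g/K\mathfrak h$. For $T\in K\mathfrak h$ and $P\in K\mathfrak g$, formula (3) gives
$$[T,bP]=b[T,P]+[T,b]P,\qquad [aT,P]\equiv a[T,P]\pmod{K\mathfrak h}.$$
So the action is by first-order operators, and the map $K\mathfrak h\to\operatorname{End}_kM'$ is $K$-linear. The image of $\mathfrak h$ therefore has rank less than $\rho$. It preserves the nonzero subspace $\mathfrak g/\mathfrak h\subset M'$, and it inherits both nilpotence hypotheses from the adjoint action on $\mathfrak g$. By induction there is $E\in\mathfrak g\setminus\mathfrak h$ with $[\mathfrak h,E]\subset\mathfrak h$.

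The subalgebra $\mathfrak h+kE$ has larger rank than $\mathfrak h$, so $K\mathfrak g=K\mathfrak h+KE$. By induction again, $W^{\mathfrak h}=\{w\in W:\mathfrak hw=0\}$ is nonzero. The operator $E$ preserves $W^{\mathfrak h}$ and is locally nilpotent on it, so it kills some nonzero $w\in W^{\mathfrak h}$. Then $K\mathfrak g$ kills $w$. ∎

**Corollary 5.** *Lemmas 1–3 hold for every Lie algebra $L$ of LNDs of $B$, without hypothesis (N).*

*Proof.* Let $D,E$ be LNDs of $B$. For large $p$, the derivation
$$(\operatorname{ad}D)^pE=\sum_q(-1)^q\binom pq D^{p-q}ED^q \tag{4}$$
kills a fixed transcendence basis contained in $B$, so it is zero.

The operators $\operatorname{ad}D$ on $M=\operatorname{Der}_kK$ are first-order, since $[D,aZ]=a[D,Z]+D(a)Z$. The bound (1) did not use (N). So if $L\neq 0$, Lemma 4 applies to $\mathfrak g=\operatorname{ad}L$ and $W=L$, and gives a nonzero central element. Lemmas 2 and 3 used (N) only through Lemma 1. ∎

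The existence of this central element can also be deduced from the results of [S].

**Proof of Theorem B.** The implication (ii)⇒(iii) follows from Theorem A and (F2).

For (iii)⇒(i), let $e^D\in U$. The set $\{t\in k:e^{tD}\in U\}$ is closed and contains $\mathbb Z$, so it equals $k$.

For (i)⇒(ii), let $\Delta$ be the set of LNDs $D$ with $e^{kD}\subset U$, and let $L$ be its linear span.

*Step 1: $L$ is a Lie algebra.* The set $\Delta$ is stable under conjugation by $U$. So for $D,E\in\Delta$ and $t\in k$,
$$e^{tD}Ee^{-tD}=\sum_p \frac{t^p}{p!}(\operatorname{ad}D)^pE\ \in L.$$
This is a polynomial in $t$, because (4) vanishes for large $p$. Hence its coefficients lie in $L$, and in particular $[D,E]\in L$.

*Step 2: $L$ consists of LNDs.* Write $D\in L$ as $D_1+\dots+D_m$ with $D_j\in\Delta$. The $k[t]$-linear operator $u(t)=e^{tD_1}\cdots e^{tD_m}$ on $A[t]$ is congruent to $1+tD$ modulo $t^2$. So for $f\in A$,
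$$P_p(t):=(u(t)-1)^pf\equiv t^pD^pf\pmod{t^{p+1}}.$$
Each $\tau\in k$ is a root of some $P_p$, because $u(\tau)\in U$ is unipotent. Since $k$ is uncountable, some $P_p$ has infinitely many roots. Then $P_p=0$, so $D^pf=0$.

*Step 3: $U$ is nested.* The space $\operatorname{Der}_kA$ has at most countable dimension, so $L$ is spanned by a sequence $D_1,D_2,\ldots$ in $\Delta$. The set $S_i=e^{kD_1}\cup\dots\cup e^{kD_i}$ is bounded. By Lemma 3 and Corollary 5, it preserves a finite-dimensional subspace $V$ that generates $A$.

The group $U_i=\langle S_i\rangle\subset U$ thus embeds in $\mathrm{GL}(V)$. It is closed there, being generated by closed connected subgroups [H, §7.5]. It acts regularly on $X\subset V^*$, so it is a unipotent algebraic subgroup of $\operatorname{Aut}(X)$. Its Lie algebra contains $D_1,\dots,D_i$. Hence each $D\in\Delta$ lies in some $\operatorname{Lie}U_i$, and then $e^{kD}\subset U_i$. By (i), $U=\bigcup U_i$. ∎

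Uncountability was used only in Step 2.

## 4. Proof of Theorem C

We use the local slice theorem [E, §1.3]: if $Z$ is an LND of $B$ and $h=Zx$ is a nonzero element of $\ker Z$, then $B_h$ is the polynomial ring $(\ker Z)_h[x]$. Write $B^L$ for the common kernel of $L$.

**Lemma 6.** *Let $L$ be a Lie algebra of LNDs of a $k$-domain $B$ of finite transcendence degree. There are $x_1,\dots,x_r\in B$ and $D_1,\dots,D_r\in L$ such that:*

1. *$h_j:=D_jx_j\in B^L\setminus\{0\}$, and $D_jx_l=0$ for $l<j$;*
2. *with $h=h_1\cdots h_r$ and $R=(B^L)_h$, the ring $B_h$ is the polynomial ring $R[x_1,\dots,x_r]$, and $Lx_j\subset R[x_1,\dots,x_{j-1}]$.*

*Proof.* We use the induction of Lemma 2. If $L=0$, take $r=0$. Otherwise take a central $Z\neq0$ and put $C=\ker Z$, so that $C^L=B^L$. Induction applied to $C$ gives $x_j$ and $D_j$ for $j<r$.

The subspace $C\cap ZB$ is nonzero and $L$-stable. Choose in it a nonzero element $h_r=Zx_r$ with $\delta(h_r)$ least. By Lemma 2, $Lh_r=0$. Put $D_r=Z$. Then $B_{h_r}=C_{h_r}[x_r]$. Finally $Lx_r\subset C$, because $ZDx_r=Dh_r=0$ for $D\in L$. ∎

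**Proof of (a).** Write $U=\bigcup U_i$ with $U_i$ algebraic, and apply Lemma 6 to $A$ and $L=\bigcup\operatorname{Lie}U_i$. Then $A^U=A^L$, and $U=e^L$ lies in the resulting triangular group.

The automorphism $e^{tD_j}$ fixes $R$ and $x_1,\dots,x_{j-1}$, and adds $th_j$ to $x_j$. Adjusting the coordinates in order, we see that $U$ is transitive on each fibre of $X_h=\operatorname{Spec}R\times\mathbb A^r\to\operatorname{Spec}R$. So the number $r$ in Lemma 6 is the width of $U$. ∎

**Proof of (b).** Put $R_j=R[x_1,\dots,x_{j-1}]$. Let $\mathfrak j$ be the Lie algebra of derivations of $A$ whose extensions to $A_h$ kill $R$ and send each $x_j$ into $R_j$. Any given $D\in\mathfrak j$, or $g-1$ with $g\in J$, lowers weighted degree when the $x_j$ have rapidly increasing positive weights. So it is locally nilpotent, and $J=e^{\mathfrak j}$ by (F1). Step 3 above, with $\Delta=\mathfrak j$, shows that $J$ is nested. Since $A$ is finitely generated,
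$$h^Nq\,\partial/\partial x_j\in\mathfrak j\qquad\text{for } q\in R_j \text{ and large } N. \tag{5}$$
Taking $q=1$ shows that $J$ has width $r$ and that $A^J\subset R$.

Let $U=e^L\supset J$ be nested unipotent of width $r$. By (a), the subring $A^L\subset R$ has the same transcendence degree as $R$. So $L$ kills $R$, and therefore acts on $A_h$ by LNDs. Take the function $\delta$ of Lemma 2 for this action. By (2), induction and the Leibniz rule, $\delta$ vanishes on $R\setminus\{0\}$ and satisfies, for nonzero arguments,
$$\delta(fg)=\delta(f)+\delta(g),\qquad \delta(f+g)\le\max\bigl(\delta(f),\delta(g)\bigr).$$

Applying the derivation (5) to $x_j$ gives $\delta(q)<\delta(x_j)$ for all nonzero $q\in R_j$. Now let $f\notin R_j$, and let $x_l$, with $l\ge j$, be the last variable occurring in $f$. Write $f=\sum_p q_px_l^p$ with $q_p\in R_l$. Each nonzero term satisfies
$$p\,\delta(x_l)\le\delta(q_px_l^p)<(p+1)\,\delta(x_l).$$
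So the top term determines $\delta(f)$, and $\delta(f)\ge\delta(x_l)\ge\delta(x_j)$. Since $L$ lowers $\delta$, it follows that $Lx_j\subset R_j$. Thus $L\subset\mathfrak j$ and $U=J$. ∎
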